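\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newcommand{\Sk}{\mathcal{S}}

\begin{document}

\title{Jones slopes of near-alternating links: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lee's formula for the degree of the colored Jones polynomial of a near-alternating link. We fuse every twist region of the diagram and follow the strands that leave one Jones--Wenzl idempotent. The Cauchy--Schwarz inequality then shows that a single term of the state sum carries the degree. The proof uses only textbook skein theory and needs no analysis of Kauffman states on cabled crossings.
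\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The colored Jones polynomial of a link $K\subset S^3$ is a sequence of Laurent polynomials $\{J_K(v,n)\}_{n\geq 2}$. For a knot, the Strong Slope Conjecture \cite{Gar11,KT15} asserts that the growth of their degrees is governed by essential surfaces in the knot complement. For an adequate diagram the degrees can be read off from two Kauffman states \cite{LT88,FKP11}. For other diagrams the extreme terms of the state sum can cancel, and the degrees are much harder to find.

Lee \cite{Lee} overcame this cancellation for the class of \emph{near-alternating} links. Her main result is a formula for the minimum degree, Theorem \ref{thm:degree} below. In this paper we give a short proof of it. We first recall the definitions needed for the statement.

\subsection{Near-alternating links}

Let $G\subset S^2$ be a finite graph with vertex set $V$ and edge set $E$, in which each edge $\epsilon$ has a nonzero integer weight $\omega_\epsilon$. Thicken $G$ to a surface $N\subset S^2$ made of a disk for each vertex and a band for each edge. Putting $\omega_\epsilon$ half twists in the band of each edge $\epsilon$ gives a surface $F_G$ and a link diagram $D=\partial F_G$.

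The \emph{$+$-resolution} of a crossing is the one with coefficient $A$ in the Kauffman bracket. Signs are as in \cite{Lee}: the $+$-resolution of a positive half twist cuts across its band, and that of a negative half twist runs along its band.

A \emph{path} has no repeated vertices. Paths through different parallel edges count as different, as in the examples of \cite{Lee}. The \emph{length} of a path $W$ is
\begin{equation}\label{eq:length}
\ell(W)=2+\sum_{\epsilon\in W}(\omega_\epsilon-2).
\end{equation}
Suppose that $G$ has no loops and exactly one negative edge $e$, with endpoints $u,u'$ and weight $r<0$. Let $W_1,\dots,W_t$ be all the paths from $u$ to $u'$ in $G\setminus e$, and let $\omega=\min_i \ell(W_i)$.

\begin{defn}[{\cite[Definition 1.1]{Lee}}]\label{defn:na}
The diagram $D$ of such a graph is \emph{near-alternating} if it is non-split, $G$ is $2$-connected, and
\begin{enumerate}
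\item $|r|\geq 2$, $t>2$, and $\omega/t>|r|$;
\item $G\setminus e$ is $2$-connected, $D^e=\partial F_{G\setminus e}$ is prime and twist-reduced, and $\partial F_{G/e}$ is adequate.
\end{enumerate}
\end{defn}

Condition (2) will play no part in the proof.

\subsection{The degree formula and the Strong Slope Conjecture}

Write $c(D)$ for the number of crossings of $D$, $w(D)$ for its writhe, and $|s_+(D)|$ for the number of circles left by taking the $+$-resolution at every crossing. Put
\[
h_n(D)=-(n-1)^2c(D)-2(n-1)|s_+(D)|+w(D)(n^2-1).
\]
Let $d(n)$ be the lowest power of $v$ in $J_K(v,n)$, normalized as in \eqref{eq:cjp} below.

\begin{thm}[{Lee \cite[Theorem 1]{Lee}}]\label{thm:degree}
If a link $K$ has a near-alternating diagram $D$ whose negative edge has weight $r$, then for all $n\geq 2$,
\[
d(n)=h_n(D)-2r(n^2-n).
\]
\end{thm}

For a knot, the coefficients of $n^2$ and $n$ in this formula are the boundary slope of $F_G$ and $-2\chi(F_G)$. The Strong Slope Conjecture for near-alternating knots is deduced from this in \cite[Section 4]{Lee}, and we do not repeat that step.

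\subsection{Known results}

To our knowledge, the original proof is the only earlier one that covers all near-alternating links. It fuses the negative twist region and expands the other cabled crossings into Kauffman states. It then needs an inductive vanishing lemma for idempotents \cite[Section 3.2]{Lee}. Its longest part is an algorithm that locates a pattern of $k^2$ $-$-resolutions in any cabled crossing through which $2k$ strands pass \cite[Section 3.4]{Lee}. For pretzel and Montesinos knots, degrees have been computed well beyond the near-alternating range \cite{LV16,GLV,LV20}.

Our proof combines two existing ideas. The first is to fuse all the twist regions and to compare the resulting planar skeins by counting circles. Armond and Dasbach \cite{AD,Arm} did this for alternating and adequate links, and Lee and van der Veen \cite{LV20} also fuse all the twist regions of a pretzel link. The second is Lee's own \cite[Section 3.5]{Lee}: distribute the strands that leave the negative twist region among the paths $W_i$, and use convexity.

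The point of this paper is that the first idea removes the work needed to carry out the second. Once a band is fused, the number of strands through it is the summation index, and the degree they cost is an exponent in the untwisting formula. The algorithm is then unnecessary. The only vanishing statement we need is that an idempotent kills a cap.

\subsection*{Organization}
Section \ref{sec:prelim} recalls the skein theory we use. Section \ref{sec:jslope} proves Theorem \ref{thm:degree}, under weaker hypotheses and without using any result of \cite{Lee}. Section \ref{sec:stable}, which is not needed for that proof, records a consequence for stable coefficients.

\section{Graphical skein theory}\label{sec:prelim}

The facts quoted without proof in this section are in \cite[Chapters 13 and 14]{Lic97} and \cite{MV94}. We work with diagrams in $S^2$ and coefficients in $\mathbb{Q}(A)$. The Kauffman bracket $\langle\,\cdot\,\rangle$ gives the empty diagram the value $1$ and each circle the factor $-A^2-A^{-2}$. The degree of a rational function is the degree of its numerator minus that of its denominator, and $\deg 0=-\infty$. Thus $\deg(f+g)\leq\max\{\deg f,\deg g\}$, with equality if $\deg f\neq\deg g$. Put
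\[
\triangle_m=(-1)^m\frac{A^{2(m+1)}-A^{-2(m+1)}}{A^2-A^{-2}},\qquad\text{so that}\quad\deg\triangle_m=2m.
\]

Let $U_1,\dots,U_{m-1}$ be the cup-cap generators of the Temperley--Lieb algebra $TL_m$. The \emph{Jones--Wenzl idempotent} $f_m\in TL_m$ is drawn as a box. Here $f_0$ is empty, $f_1$ is a single strand, and
\begin{equation}\label{eq:wenzl}
f_{m+1}=f_m-\frac{\triangle_{m-1}}{\triangle_m}\,f_mU_mf_m,
\end{equation}
where $TL_m\subset TL_{m+1}$ by adding a strand. We have $f_m^2=f_m$, and the closure of $f_m$ has bracket $\triangle_m$. Joining two adjacent points on the same side of $f_m$ by a cap or cup gives zero.

Let $D^n$ be the blackboard $n$-cable of a diagram $D$ of $K$, with $f_n$ inserted in each component. As in \cite{Lee}, the colored Jones polynomial is
\begin{equation}\label{eq:cjp}
J_K(v,n)=\big((-1)^{n-1}v^{n^2-1}\big)^{w(D)}\,\langle D^{n-1}\rangle\big|_{A=v^{-1}}.
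\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick, font=\small, scale=0.95]
\foreach \x in {0.3,2.7}{
  \draw (\x,0)--(\x,0.4);
  \draw (\x,4.2)--(\x,4.6);
  \node[left] at (\x,0.1) {$n$};
  \node[left] at (\x,4.5) {$n$};
  \draw (\x-0.6,0.4) rectangle (\x+0.6,0.9);
  \draw (\x-0.6,3.7) rectangle (\x+0.6,4.2);
  \node at (\x,0.65) {$f_n$};
  \node at (\x,3.95) {$f_n$};
}
\draw (0,0.9)--(0,3.7);
\draw (3,0.9)--(3,3.7);
\draw (0.6,3.7) arc (180:360:0.9 and 0.5);
\draw (0.6,0.9) arc (180:0:0.9 and 0.5);
\draw[fill=white] (-0.3,2.02) rectangle (3.3,2.58);
\node at (1.5,2.3) {$f_{2j}$};
\node at (1.5,2.95) {$n-j$};
\node at (1.5,1.65) {$n-j$};
\foreach \y in {1.45,3.15}{
  \node[left] at (0,\y) {$j$};
  \node[right] at (3,\y) {$j$};
}
\end{tikzpicture}
\caption{The skein $B_j$ in a vertical band. A label on an arc is a number of parallel strands.}\label{fig:B}
\end{figure}

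Fix $n\geq 1$. For $0\leq j\leq n$, let $B_j\in TL_{2n}$ be the skein of Figure \ref{fig:B}. Its $j$ leftmost and $j$ rightmost strands run from top to bottom through one \emph{central box} $f_{2j}$. At each end the remaining points are joined by $n-j$ nested arcs, and each of the four groups of $n$ endpoints carries a box $f_n$. The fusion and untwisting formulas say that two $n$-cables, each carrying $f_n$, with $m\in\mathbb{Z}$ half twists between them, are equal to
\begin{equation}\label{eq:fusion}
\sum_{j=0}^n\gamma(m,j)\,B_j,\qquad
\gamma(m,j)=\frac{\triangle_{2j}}{\theta(n,n,2j)}\Big((-1)^{n-j}A^{n^2+2n-2j^2-2j}\Big)^m.
\end{equation}
For $n=m=1$ this reads $A\,U_1+A^{-1}$, in agreement with our sign convention. The denominator is
\[
\theta(n,n,2j)=\frac{\triangle_{n+j}!\,\triangle_{n-j-1}!\,(\triangle_{j-1}!)^2}{\triangle_{2j-1}!\,(\triangle_{n-1}!)^2},
\]
where $\triangle_i!=\triangle_1\cdots\triangle_i$ and $\triangle_0!=\triangle_{-1}!=1$. Since $\deg\triangle_i!=i(i+1)$, we get $\deg\theta(n,n,2j)=2n+2j$. Hence
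\begin{equation}\label{eq:gamma}
\gamma(m,0)=\pm\frac{A^{m(n^2+2n)}}{\triangle_n},\qquad
\deg\gamma(m,j)=\deg\gamma(m,0)+2j-2m(j^2+j).
\end{equation}

A \emph{saddle move} on a collection of disjoint circles replaces two parallel arcs by a cup and a cap. It changes the number of circles by at most one, and it lowers that number if the two arcs lie on different circles. For a crossingless diagram $\Sk$ with boxes, let $\overline{\Sk}$ be the result of replacing every box by the identity, and let $|\overline{\Sk}|$ be its number of circles. The next bound is due to Armond, and we include the proof.

\begin{lem}[{\cite[Lemma 4]{Arm}}]\label{lem:circles}
$\deg\langle\Sk\rangle\leq 2|\overline{\Sk}|$.
\end{lem}

\begin{proof}
The coefficient in \eqref{eq:wenzl} has degree $-2$. By induction, $f_m$ is a linear combination of unsimplified words in the $U_i$, in which a word of length $p$ has a coefficient of degree at most $-2p$. Expand every box of $\Sk$ in this way. A term with $p$ letters in all differs from $\overline{\Sk}$ by $p$ saddle moves, so it has at most $|\overline{\Sk}|+p$ circles. Its degree is at most $-2p+2(|\overline{\Sk}|+p)$.
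\end{proof}

\section{Jones slopes}\label{sec:jslope}

We obtain Theorem \ref{thm:degree} from the following statement about the Kauffman bracket.

\begin{thm}\label{thm:bracket}
Let $D=\partial F_G$, where $G$ has no loops and exactly one negative edge, of weight $r$. Suppose that $t\geq1$ and
\begin{equation}\label{eq:hyp}
\omega\geq t|r|,\qquad \omega\geq |r|+4.
\end{equation}
Then for all $n\geq 1$,
\[
\deg\langle D^n\rangle=n^2c(D)+2n|s_+(D)|+2r(n^2+n),
\]
and the leading coefficient is $\pm1$.
\end{thm}

A near-alternating diagram satisfies \eqref{eq:hyp}, because $\omega>t|r|\geq3|r|\geq|r|+4$. By \eqref{eq:cjp} we have $d(n)=w(D)(n^2-1)-\deg\langle D^{n-1}\rangle$. So Theorem \ref{thm:bracket}, applied to $n-1$, gives Theorem \ref{thm:degree}.

\subsection{The state sum and its dominating term}

Apply \eqref{eq:fusion} in every band. For $k=(k_\epsilon)\in\{0,\dots,n\}^E$, let $\Gamma_k\subset N$ be the crossingless skein obtained from $D^n$ by putting $B_{k_\epsilon}$ in the band of each edge $\epsilon$. Then
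\begin{equation}\label{eq:sum}
\langle D^n\rangle=\sum_kT_k,\qquad T_k=\langle\Gamma_k\rangle\prod_{\epsilon\in E}\gamma(\omega_\epsilon,k_\epsilon).
\end{equation}

The skein $\Gamma_0$ consists of one closed copy of $f_n$ for each vertex, so $\langle\Gamma_0\rangle=\triangle_n^{|V|}$. Since $\sum_\epsilon\omega_\epsilon=c(D)+2r$, equation \eqref{eq:gamma} gives
\[
T_0=\pm A^{(n^2+2n)(c(D)+2r)}\,\triangle_n^{|V|-|E|}.
\]
The all-$+$ resolution of $D$ cuts each positive band and leaves $\omega_\epsilon-1$ circles in it. Along $e$ it merges the circles around $u$ and $u'$. Therefore
\[
|s_+(D)|=|V|-1+\sum_{\epsilon\neq e}(\omega_\epsilon-1)=|V|-|E|+c(D)+r.
\]
It follows that $T_0$ has degree $n^2c(D)+2n|s_+(D)|+2r(n^2+n)$ and leading coefficient $\pm1$. It remains to show that every other term has smaller degree.

\subsection{The other terms}

Define
\[
Q(k)=\sum_{\epsilon\in E}k_\epsilon\,(\omega_\epsilon k_\epsilon+\omega_\epsilon-2).
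\]

\begin{lem}\label{lem:degree}
If $k\neq0$, then $\deg T_k\leq\deg T_0-2Q(k)-4$.
\end{lem}

\begin{proof}
A saddle move between the two outermost nested arcs turns $\overline{B_j}$ into $\overline{B_{j+1}}$. So $\overline{\Gamma_k}$ is obtained from the $n|V|$ circles of $\overline{\Gamma_0}$ by $\sum_\epsilon k_\epsilon$ saddle moves. As $G$ has no loops, the first move merges circles around two different vertices. Hence $|\overline{\Gamma_k}|\leq n|V|+\sum_\epsilon k_\epsilon-2$, and Lemma \ref{lem:circles} gives
\[
\deg\langle\Gamma_k\rangle\leq\deg\langle\Gamma_0\rangle+2\sum_\epsilon k_\epsilon-4.
\]
Adding the degrees of the coefficients from \eqref{eq:gamma}, we find
\[
\deg T_k-\deg T_0\leq\sum_\epsilon\big(4k_\epsilon-2\omega_\epsilon(k_\epsilon^2+k_\epsilon)\big)-4=-2Q(k)-4.\qedhere
\]
\end{proof}

Only the edge $e$ can contribute negatively to $Q(k)$. The next lemma says that the strands through $e$ have to return through the rest of the graph.

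\begin{lem}\label{lem:paths}
If $\langle\Gamma_k\rangle\neq0$, there are real numbers $m_1,\dots,m_t\geq0$ such that
\[
\sum_{i=1}^t m_i=k_e\qquad\text{and}\qquad\sum_{i\,:\,\epsilon\in W_i}m_i\leq k_\epsilon\quad\text{for every edge }\epsilon\neq e.
\]
\end{lem}

\begin{proof}
We may assume $k_e>0$. Across the band of each edge $\epsilon\neq e$, draw a segment $I_\epsilon$ just beside the central box. It meets $\Gamma_k$ in exactly $2k_\epsilon$ points. Keep the central box $X$ of the band of $e$, drawn across the full width of that band, and expand all the other boxes into crossingless matchings. One of the resulting diagrams, say $\Sk$, has nonzero bracket. It lies in $N$ and still meets each $I_\epsilon$ in $2k_\epsilon$ points.

In the disk $S^2\setminus X$, the diagram $\Sk$ consists of disjoint circles and $2k_e$ arcs. Suppose an arc had both ends on the same side of $X$. The points between its ends would be paired with each other, so some arc would join two adjacent points on that side. After removing the circles, this arc would be a cap or cup on $f_{2k_e}$, forcing $\langle\Sk\rangle=0$. Thus all $2k_e$ arcs run from the side of $X$ facing $u$ to the side facing $u'$.

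The segments $I_\epsilon$ cut $N\setminus X$ into one piece for each vertex. So the segments crossed by an arc, in order, describe a walk from $u$ to $u'$ in $G\setminus e$. Erase closed subwalks until a path remains, and let $2m_i$ be the number of arcs for which this path is $W_i$. Then $\sum_i2m_i=2k_e$. The arcs are disjoint, so at most $2k_\epsilon$ of them meet $I_\epsilon$. This gives the inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bracket}}

Let $k\neq0$ with $T_k\neq0$, and take $m_1,\dots,m_t$ from Lemma \ref{lem:paths}. For every edge $\epsilon\neq e$,
\begin{equation}\label{eq:edge}
k_\epsilon(\omega_\epsilon k_\epsilon+\omega_\epsilon-2)\ \geq\sum_{i\,:\,\epsilon\in W_i}m_i(\omega_\epsilon m_i+\omega_\epsilon-2).
\end{equation}
Indeed, both sides vanish if $k_\epsilon=0$. If $k_\epsilon\geq1$, the parenthesis on the left is nonnegative, since $\omega_\epsilon\geq1$. We may then replace the factor $k_\epsilon$ in front of it by $\sum_{i:\epsilon\in W_i}m_i$, and use $k_\epsilon\geq m_i$ in each summand.

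By \eqref{eq:length}, each path $W_i$ satisfies
\[
\sum_{\epsilon\in W_i}\omega_\epsilon\geq\ell(W_i)\geq\omega
\qquad\text{and}\qquad
\sum_{\epsilon\in W_i}(\omega_\epsilon-2)=\ell(W_i)-2\geq\omega-2.
\]
Sum \eqref{eq:edge} over $\epsilon\neq e$ and apply the Cauchy--Schwarz inequality. The positive edges contribute to $Q(k)$ at least
\[
\omega\sum_{i=1}^tm_i^2+(\omega-2)\sum_{i=1}^tm_i\ \geq\ \frac{\omega}{t}\,k_e^2+(\omega-2)k_e.
\]
The edge $e$ contributes $-|r|k_e^2-(|r|+2)k_e$. By \eqref{eq:hyp},
\begin{equation}\label{eq:final}
Q(k)\ \geq\ \Big(\frac{\omega}{t}-|r|\Big)k_e^2+(\omega-|r|-4)\,k_e\ \geq\ 0.
\end{equation}
Lemma \ref{lem:degree} now gives $\deg T_k\leq\deg T_0-4$. So $\langle D^n\rangle$ has the same leading term as $T_0$. This proves Theorem \ref{thm:bracket}, and with it Theorem \ref{thm:degree}. \qed

\section{Stable coefficients}\label{sec:stable}

Lee's proof that the first two coefficients are stable \cite[Section 6]{Lee} uses estimates from inside her proof of Theorem \ref{thm:degree}. Inequality \eqref{eq:final} serves the same purpose.

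Let $K$ have a near-alternating diagram $D$, and let $K^e$ be the alternating link with diagram $D^e$. Put $q=v^4$. For $L=K$ or $K^e$, divide $J_L(v,n)$ by its value on the unknot, and then by the lowest term of the quotient. Call the result $P_L(n)$. Armond \cite[Theorem 1]{Arm} proved that $P_L(n)\equiv P_L(n+1)\pmod{q^n}$ when $L$ is alternating.

\begin{cor}
Let $0\leq i\leq\frac12(\omega-|r|)-1$ and $n>\max\{i,1\}$. The coefficient of $q^i$ in $P_K(n)$ equals that in $(1-q)P_{K^e}(n)$, and it does not depend on $n$.
\end{cor}

Since $\omega-|r|>4$, this range always includes $i=0$ and $i=1$.

\begin{proof}
Consider \eqref{eq:sum} for the $(n-1)$-cable. Putting $B_0$ in a band deletes that band, so the terms with $k_e=0$ add up to
\[
\pm A^{r(n^2-1)}\,\langle (D^e)^{n-1}\rangle/\triangle_{n-1}.
\]
By Lemma \ref{lem:degree} and \eqref{eq:final}, and because $\omega/t>|r|$, each term with $k_e\geq1$ has degree less than $\deg T_0-2(\omega-|r|-2)\leq\deg T_0-4i$. Up to a sign and a power of $A$, the factor $1/\triangle_{n-1}$ equals $(1-q)/(1-q^n)$. As $i<n$, the polynomials $P_K(n)$ and $(1-q)P_{K^e}(n)$ agree up to and including the term in $q^i$. Independence of $n$ follows from Armond's theorem.
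\end{proof}

\end{document}
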